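\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Floodlight and Minkowski-Type Theorems\\ for Arbitrary Planar Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems on illuminating space by translated cones, and on splitting a measure into convex parts of given masses, are usually derived from least-squares matchings. This requires a regular subdivision, or one that is regular recursively. We show that in the plane no such hypothesis is needed. The $n$ cells of any convex partition of the plane can be translated by any $n$ given vectors, in a suitable order, so that they still cover the plane. Any $n$ non-overlapping convex bodies can be given any $n$ prescribed velocities, in a suitable order, so that they never collide. The second result comes from an extension of the Minkowski-type theorem of Aurenhammer, Hoffmann and Aronov, in which power diagrams are replaced by partitions dual to a dilation surface. These statements are false in every dimension above two. As applications, we treat stage illumination in $\R^3$ by arbitrary pointed fans and embeddings of directional graphs.
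\end{abstract}

\section{Introduction}

Suppose that $n$ floodlights with a common apex light up the plane without overlap. Galperin and Galperin~\cite{GG} proved that they can be moved to any $n$ given points, without being rotated, so that they still light up the plane; see also~\cite{Bose,Rote}. Their argument works in any dimension, provided that the floodlights form a regular fan. Jaume and Rote~\cite{JR} extended the theorem to recursively-regular fans and asked how far universality of this kind reaches. They suggested that recursive regularity might be its natural limit.

We answer the corresponding question for convex partitions of the plane, bounded cells included. There, regularity plays no role: every convex partition is universal, both for covering and for packing.

We write $[n]=\{1,\dots,n\}$. Two sets \emph{overlap} if their interiors intersect. A non-zero vector $\nu$ \emph{separates $X$ from $Y$} if $\ip{\nu}{x}\le\ip{\nu}{y}$ for all $x\in X$ and $y\in Y$. A \emph{convex body} is a closed convex set with non-empty interior; it may be unbounded.

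\subsection{Convex partitions and regularity}\label{sec:example}

Let $P$ be a convex polygon or the whole plane. A \emph{convex partition} of $P$ is a finite family of pairwise non-overlapping convex bodies, called \emph{cells}, whose union is $P$. The cells are then polyhedra. We do not require them to meet face to face. A \emph{wall} is a one-dimensional intersection of two cells, and a \emph{vertex} is an interior point of $P$ that lies in at least three cells.

A partition is \emph{regular} if there are affine functions $f_1,\dots,f_n$ such that the $i$-th cell is the set where $f_i$ is largest. Equivalently, it is a power diagram. A partition is \emph{recursively regular} if it arises from the trivial one by repeatedly replacing a cell with a regular partition of that cell~\cite{JR}. The same notion appears as \emph{hierarchical affine partitions} in~\cite{AK}.

A small partition outside this class is the following. Take an equilateral triangle centered at the origin. From each corner draw the outward radial ray, turned about that corner by $10^\circ$ counterclockwise. We call the resulting partition of the plane into four cells the \emph{twisted triangle}. It is not regular, because the lines of the three rays are not concurrent. Merging two of the cells at a vertex creates a reflex angle, so its only proper convex coarsening is the trivial one. Hence it is not recursively regular either.

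\subsection{Earlier results}

Let $C_1,\dots,C_n$ be a regular partition, given by affine functions with gradients $q_1,\dots,q_n$. Aurenhammer, Hoffmann and Aronov~\cite{AHA} showed that, by adding constants to these functions, one obtains a partition $Z_1,\dots,Z_n$ that splits a given measure in any given proportions. The vector $q_j-q_i$ separates $C_i$ from $C_j$, and it also separates $Z_i$ from $Z_j$. The constants are the dual variables of a least-squares assignment problem. Rote~\cite{Rote} derived the floodlight theorem from least-squares assignments, and the theorem of~\cite{JR} iterates this step along a tree of regular partitions. For the twisted triangle there are no vectors $q_i$, so this approach has no cost function to start from.

The closest work that we know beyond the regular case is the following.
\begin{itemize}
\item Karasev~\cite{Kar} used theorems of Knaster--Kuratowski--Mazurkiewicz type to find assignments of points that produce coverings or packings. Our use of a fixed-point theorem followed by a matching argument is in that tradition.
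\item Akopyan and Karasev~\cite{AK} proved an inequality for inradii that holds for all convex partitions in the plane, and for hierarchical ones in higher dimensions.
\item The segments of any dissection of a rectangle into rectangles can be shifted to give the cells prescribed areas~\cite{WKC,EMSV} or prescribed masses~\cite{Fel}. This includes non-regular examples, but with only two wall directions.
\item Disjoint convex sets in the plane can be removed one at a time in any common direction~\cite{GY}. This is essentially the case of collinear vectors in Corollary~\ref{cor:packing} below.
\end{itemize}
To our knowledge, the following results are new for general planar partitions.

\subsection{Contribution}

The first result is the floodlight theorem with no regularity hypothesis.

\begin{theorem}\label{thm:cover}
Let $P$ be a convex polygon or the whole plane, let $C_1,\dots,C_n$ be a convex partition of $P$, and let $p_1,\dots,p_n\in\R^2$. There is a permutation $\sigma$ of $[n]$ such that
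\[
\bigcup_{i\in[n]}\bigl(C_i+p_{\sigma(i)}\bigr)\ \supseteq\ \bigcap_{j\in[n]}(P+p_j).
\]
In particular, if $P=\R^2$, the translated cells cover the plane.
\end{theorem}

The second result removes regularity from the theorem of Aurenhammer, Hoffmann and Aronov. The given sets do not even have to form a partition.

\begin{theorem}\label{thm:mink}
Let $C_1,\dots,C_n\subset\R^2$ be pairwise non-overlapping convex bodies. Let $\mu$ be an absolutely continuous probability measure on $\R^2$, and let $\alpha_1,\dots,\alpha_n>0$ have sum one. There is a convex partition $Z_1,\dots,Z_n$ of the plane such that
\begin{enumerate}[(i)]
\item $\mu(Z_i)=\alpha_i$ for all $i$, and
\item for all $i\ne j$, some vector separates both $C_i$ from $C_j$ and $Z_i$ from $Z_j$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:packing}
Let $C_1,\dots,C_n\subset\R^2$ be pairwise non-overlapping convex bodies, and let $p_1,\dots,p_n\in\R^2$. There is a permutation $\sigma$ of $[n]$ such that, for every $\lambda\ge0$, the bodies $C_i+\lambda p_{\sigma(i)}$ are pairwise non-overlapping.
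\end{corollary}

Both theorems rest on a dimension count. A power diagram with $n$ cells has $n-1$ degrees of freedom once its gradients are fixed. By Euler's formula, the walls of any planar partition can also be shifted with $n-1$ degrees of freedom, subject to one linear condition at each vertex. Section~\ref{sec:walls} studies these shifts, and Section~\ref{sec:cover} uses them to prove Theorem~\ref{thm:cover}.

Large shifts make non-adjacent cells overlap. This is harmless for coverings, but for Theorem~\ref{thm:mink} we need new walls. In Section~\ref{sec:mink} we find them on a surface that takes the place of the missing configuration $q_1,\dots,q_n$. Section~\ref{sec:apps} contains the applications and shows that the three statements above fail in $\R^d$ for every $d\ge3$.

\section{Shifting the walls of a partition}\label{sec:walls}

\subsection{A lemma on plane graphs}

We will use the following observation three times. Sign arguments of this kind go back to Cauchy and Alexandrov~\cite{Alex}. We call the vertices of a graph \emph{nodes}, to distinguish them from the vertices of a partition.

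\begin{lemma}\label{lem:cycle}
Let $G$ be a finite plane graph without loops, and orient a non-empty set of its edges. Suppose that every node incident with an oriented edge has an outgoing edge, and that it also has an incoming edge if it lies strictly inside some cycle of $G$. Then there is a directed cycle with no oriented edge strictly inside it.
\end{lemma}

\begin{proof}
Following outgoing edges yields a directed cycle. Choose a directed cycle $\Gamma$ that encloses as few faces as possible, and suppose that an oriented edge lies strictly inside it. Extend this edge forward and backward to a directed walk, stopping on reaching $\Gamma$ or on repeating a node. If a node inside $\Gamma$ repeats, the walk contains a directed cycle. Otherwise both ends of the walk lie on $\Gamma$, and the walk closes up to a directed cycle along a possibly empty arc of $\Gamma$. In both cases the new cycle encloses fewer faces than $\Gamma$, a contradiction.
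\end{proof}

\subsection{Admissible offsets}

Fix a convex partition $C_1,\dots,C_n$ of a convex polygon $P$. Its \emph{dual graph} $G$ has a node in every cell and an edge across every wall. It is a connected plane graph, and its bounded faces correspond to the vertices of the partition. Euler's formula gives
\begin{equation}\label{eq:euler}
\#\text{walls}-\#\text{vertices}=n-1 .
\end{equation}
A cell is \emph{inner} if it does not meet $\partial P$. A node strictly inside a cycle of $G$ belongs to an inner cell.

Write $i\sim j$ if $C_i\cap C_j$ is a wall. Let $\ell_{ij}$ be the length of this wall, let $\nu_{ij}$ be its unit normal pointing out of $C_i$, and let $\ip{\nu_{ij}}{x}=b_{ij}$ be the equation of its line. An \emph{offset vector} is a family $t=(t_{ij})_{i\sim j}$ of reals with $t_{ji}=-t_{ij}$. It defines the polyhedra and the numbers
\[
H_i(t)=\{x\in\R^2:\ \ip{\nu_{ij}}{x}\le t_{ij}\text{ for all }j\sim i\},
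\qquad
w_i(t)=\sum_{j\sim i}\ell_{ij}\,t_{ij}.
\]
Note that $C_i=P\cap H_i(b)$ and that $\sum_i w_i(t)=0$.

Let $v$ be a vertex, and let $i_1,\dots,i_r,i_{r+1}=i_1$ be the cells around it in counterclockwise order. No cell has an angle larger than $\pi$ at $v$, so the walls leaving $v$ do not all point into one open halfplane. We can therefore fix numbers $\kappa_{v,1},\dots,\kappa_{v,r}\ge0$, not all zero, with $\sum_k\kappa_{v,k}\,\nu_{i_ki_{k+1}}=0$. We call $t$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{k=1}^r\kappa_{v,k}\,t_{i_ki_{k+1}}=0\qquad\text{for every vertex }v .
\end{equation}
The admissible vectors form a linear space $V$, and $\dim V\ge n-1$ by~\eqref{eq:euler}. This space contains $b$. For every $x\in\R^2$, it also contains the vector with entries $\ip{\nu_{ij}}{x}$.

\begin{lemma}\label{lem:covers}
Let $t\in V$. If $w_i(t)\ge0$ for every inner cell $C_i$, then $H_1(t),\dots,H_n(t)$ cover the plane.
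\end{lemma}

\begin{proof}
We may assume $n\ge2$. Since the polyhedra are closed, it is enough to cover the points $x$ for which all the numbers $t'_{ij}=t_{ij}-\ip{\nu_{ij}}{x}$ are non-zero. The vector $t'$ is admissible. Orient the edge $ij$ from $i$ to $j$ if $t'_{ij}<0$.

Suppose that $x$ lies in no $H_i(t)$. Then every node has an outgoing edge. For an inner cell we have $\sum_j\ell_{ij}\nu_{ij}=0$, and so $w_i(t')=w_i(t)\ge0$. Hence its node also has an incoming edge. All edges are oriented, so Lemma~\ref{lem:cycle} gives a bounded face of $G$ whose boundary is a directed cycle. This contradicts~\eqref{eq:adm} for $t'$.
\end{proof}

\begin{lemma}\label{lem:iso}
The map $w=(w_1,\dots,w_n)$ is an isomorphism from $V$ onto $\{u\in\R^n:\sum_iu_i=0\}$.
\end{lemma}

\begin{proof}
Since $\dim V\ge n-1$, it is enough to prove injectivity. Suppose that $w(t)=0$ and $t\ne0$. Orient $ij$ from $i$ to $j$ if $t_{ij}<0$, and leave the edges with $t_{ij}=0$ unoriented. Every node incident with an oriented edge has both an outgoing and an incoming edge. By Lemma~\ref{lem:cycle}, there is a directed cycle $\Gamma$ such that $t$ vanishes on all edges strictly inside it.

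Let $W$ be the set of vertices whose faces are enclosed by $\Gamma$, and let $v$ be an extreme point of $\conv W$. Each wall at $v$ is dual either to an edge of $\Gamma$ or to an edge strictly inside $\Gamma$. Walls of the second kind join $v$ to other points of $W$, so they all point into one open halfplane. Therefore $\kappa_{v,k}>0$ for some wall of the first kind. The numbers $t_{i_ki_{k+1}}$ have one strict sign on the walls of the first kind, and they vanish on the others. This contradicts~\eqref{eq:adm}.
\end{proof}

\section{Covering by translated cells}\label{sec:cover}

The idea is to write $b$ as the sum of $t$ and $b-t$. The first summand distributes the given points among the cells, and the second distributes the region to be covered. Lemma~\ref{lem:covers} applies to both summands as long as $w(t)$ stays in a certain box. When a cell reaches its upper bound in this box, it has nothing left to cover, and it can take any point.

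\begin{proposition}\label{prop:AB}
Let $C_1,\dots,C_n$ be a convex partition of a convex polygon $P$. Let $A,B$ be non-empty compact convex sets with $A+B\subseteq P$, and let $z_1,\dots,z_n\in B$. There is a permutation $\sigma$ such that the sets $C_i-z_{\sigma(i)}$ cover $A$.
\end{proposition}

\begin{proof}
We first reduce to the case where $A$ has interior points and the $z_j$ are interior to $B$. Fix an interior point $o$ of $P$, and replace $A$, $B$ and $z_j$ by
\[
(1-2\varepsilon)A+\varepsilon P,\qquad (1-2\varepsilon)B+\varepsilon P,\qquad (1-2\varepsilon)z_j+\varepsilon o .
\]
The hypotheses are preserved. If the conclusion holds for all small $\varepsilon>0$, then one permutation works for a sequence $\varepsilon\to0$. Since the cells are closed, it works in the limit.

For $t\in V$, put
\[
Z_i(t)=B\cap H_i(t),\qquad Y_i(t)=A\cap H_i(b-t).
\]
Adding the defining inequalities gives
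\begin{equation}\label{eq:sum}
Y_i(t)+Z_i(t)\subseteq C_i .
\end{equation}
Let $h_X$ denote the support function of a set $X$. Let $F_i$ be the set of sides of $C_i$ that lie in $\partial P$. For $f\in F_i$, let $\ell_f$ be its length and $\nu_f$ its outer unit normal. Define
\[
\beta_i=\sum_{f\in F_i}\ell_f\,h_B(\nu_f),\qquad u_i=w_i(t)+\beta_i,\qquad a_i=2\area(C_i).
\]
The standard formula for the area of a polygon gives
\[
a_i-u_i=w_i(b-t)+\sum_{f\in F_i}\ell_f\,\bigl(h_P(\nu_f)-h_B(\nu_f)\bigr),
\]
and we have $h_P-h_B\ge h_A$. The outer normals of $C_i$, weighted by the corresponding lengths, add up to zero. So if we evaluate the defining inequalities at an interior point and add them with these weights, we obtain
\begin{equation}\label{eq:interior}
\operatorname{int}Z_i(t)\ne\varnothing\ \Longrightarrow\ u_i>0,
\qquad
\operatorname{int}Y_i(t)\ne\varnothing\ \Longrightarrow\ u_i<a_i .
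\end{equation}
The same computation for the polygon $P$, with a point of $B$ and a point of $A$, shows that $0\le\sum_i\beta_i\le\sum_ia_i$. Hence the polytope
\[
K=\Bigl\{u\in\R^n:\ 0\le u_i\le a_i\text{ for all }i,\ \ \sum_iu_i=\sum_i\beta_i\Bigr\}
\]
is non-empty. By Lemma~\ref{lem:iso}, each $u\in K$ comes from a unique $t\in V$, which depends continuously on $u$. For an inner cell we have $w_i(t)=u_i\ge0$ and $w_i(b-t)=a_i-u_i\ge0$. By Lemma~\ref{lem:covers}, for every $u\in K$ the sets $Z_i(t)$ cover $B$ and the sets $Y_i(t)$ cover $A$.

Let $\delta>0$ be so small that the disks of radius $\delta$ around $z_1,\dots,z_n$ lie in $B$. Let $\mu$ be the sum of the uniform probability measures on these $n$ disks. Define
\[
s_i(u)=\int_{Z_i(t)}\frac{d\mu(x)}{\#\{j:\ x\in Z_j(t)\}} .
\]
Then $\sum_is_i(u)=n$. Each $s_i$ is continuous on $K$, by dominated convergence. Let $\pi_K$ be the nearest-point projection onto $K$. By Brouwer's theorem, the map $u\mapsto\pi_K(u-s(u))$ has a fixed point $u$. This point satisfies
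\[
\ip{s(u)}{u'-u}\ge0\qquad\text{for all }u'\in K .
\]
Choose $j$ with $s_j(u)\ge1$. Then $u_j>0$ by~\eqref{eq:interior}. Let $I=\{i:u_i<a_i\}$. For $i\in I\setminus\{j\}$, we can increase $u_i$ and decrease $u_j$ by the same small amount without leaving $K$. Hence $s_i(u)\ge s_j(u)$. It follows that $s_i(u)\ge1$ for every $i\in I$.

For every $J\subseteq I$, the union of the sets $Z_i(t)$ with $i\in J$ thus has measure at least $|J|$, and so it meets at least $|J|$ of the disks. By Hall's theorem, there is an injection $\sigma:I\to[n]$ such that $Z_i(t)$ contains a point $z_i'$ within distance $\delta$ of $z_{\sigma(i)}$. Extend $\sigma$ to a permutation in any way.

For $i\notin I$, the set $Y_i(t)$ has no interior, by~\eqref{eq:interior}. So the closed sets $Y_i(t)$ with $i\in I$ already cover $A$. By~\eqref{eq:sum}, $Y_i(t)\subseteq C_i-z_i'$. Therefore every point of $A$ is within distance $\delta$ of $\bigcup_i(C_i-z_{\sigma(i)})$. One permutation occurs for a sequence $\delta\to0$, and it has the required property.
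\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $P$ is a polygon, let $A=\bigcap_j(P+p_j)$, which we may assume to be non-empty. Apply Proposition~\ref{prop:AB} with $z_j=-p_j$ and $B=\conv\{z_1,\dots,z_n\}$. If $P=\R^2$, restrict the partition to the square $[-R,R]^2$ for large $R$. The corresponding sets $A$ increase to the whole plane, and one permutation works for a sequence $R\to\infty$.
\end{proof}

\section{Partitions with prescribed masses}\label{sec:mink}

Call a convex partition of the plane \emph{simple} if it satisfies two conditions.
\begin{enumerate}[(a)]
\item Every vertex lies in exactly three cells, and all three angles there are smaller than $\pi$.
\item Exactly three cells are unbounded, and the recession cone of each has an angle strictly between $0$ and $\pi$.
\end{enumerate}
The twisted triangle is an example. Until Section~\ref{sec:general}, we fix a simple partition $C_1,\dots,C_m$. It has $2m-5$ vertices and $3m-6$ walls.

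We keep the notation $\nu_{ij}$, $b_{ij}$ and $V$. Condition~\eqref{eq:adm} now says that the three shifted lines $\ip{\nu_{ij}}{x}=t_{ij}$ at a vertex $v$ pass through a common point, which we denote by $t(v)$. As before, $\dim V\ge m-1$. Note that $b(v)=v$.

\subsection{The dual surface}

Let $v$ be a vertex with cells $i,j,k$ in counterclockwise order. Choose a triangle $T_v$ with corners labeled $i,j,k$ whose sides, in this order, have the directions $\nu_{ij},\nu_{jk},\nu_{ki}$. It is unique up to a \emph{dilation} $q\mapsto\lambda q+c$ with $\lambda>0$.

Suppose that the wall between $C_i$ and $C_j$ is a segment with ends $v$ and $v'$. We glue the sides $ij$ of $T_v$ and $T_{v'}$ by the dilation that matches their labels. The vector $v'-v$ is an outer normal of $T_v$ at that side, and $v-v'$ is an outer normal of $T_{v'}$. So the two triangles lie on opposite sides of their common edge.

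The result is a disk $S$ with a triangulation $\tau_0$, dual to the partition, with nodes $1,\dots,m$. Directions and straight segments are well defined on $S$, but lengths are not. Such objects are known as dilation surfaces~\cite{DFG}. The angle of $T_v$ at $i$ is the exterior angle of $C_i$ at $v$. Hence the total angle is $2\pi$ at every interior node, and it is smaller than $\pi$ at the three boundary nodes.

A strip of consecutive triangles can be \emph{developed}, that is, laid out in the plane by dilations. If the partition is regular, the whole surface develops onto a triangulation of the points $q_i$. In general, a walk around a node returns with a different scale.

A \emph{chord} is a directed straight segment in $S$ from a node to a node, with no node in between. We write $\nu_\gamma$ for the unit direction of a chord $\gamma$. Different chords starting at the same node have different directions.

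\begin{lemma}\label{lem:finite}
There are only finitely many chords.
\end{lemma}

\begin{proof}
When a chord $\gamma$ crosses from $T_v$ into $T_{v'}$, we have $\ip{\nu_\gamma}{v'-v}>0$. So $\gamma$ crosses each triangle at most once. A chord that is not an edge of $\tau_0$ is determined by the sequence of triangles that it crosses.
\end{proof}

Let $t\in V$. If $T_v$ and $T_{v'}$ are adjacent, then $t(v)-t(v')$ is orthogonal to their common edge. Hence, on any developed disk with no node in its interior, there is a continuous function $\varphi_t$ whose gradient on $T_v$ is $t(v)$. It is unique up to an additive constant. If the development is scaled by $\lambda$, so is $\varphi_t$.

For a chord $\gamma$ that develops into the segment from $q$ to $q'$, put
\[
t_\gamma=\frac{\varphi_t(q')-\varphi_t(q)}{\|q'-q\|}.
\]
This number does not depend on the development. It is linear in $t$, it changes sign when $\gamma$ is reversed, and it equals $t_{ij}$ for the edge $ij$ of $\tau_0$. We now define the cells
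\[
Z_i(t)=\{x\in\R^2:\ \ip{\nu_\gamma}{x}\le t_\gamma\text{ for all chords }\gamma\text{ starting at }i\}
\]
and the set
\[
D=\{t\in V:\ \text{every }Z_i(t)\text{ has non-empty interior}\}.
\]
By linearity,
\begin{equation}\label{eq:superadd}
Z_i(t)+\lambda Z_i(t')\subseteq Z_i(t+\lambda t')\qquad\text{for }\lambda>0 .
\end{equation}
Together with Lemma~\ref{lem:finite}, this shows that $D$ is an open convex cone.

\subsection{Convex triangulations}

A \emph{triangulation} of $S$ is a decomposition by chords into faces that develop onto planar triangles and contain no nodes except their corners. By Lemma~\ref{lem:finite}, there are finitely many. We adapt the usual flip argument for weighted Delaunay triangulations~\cite{ES}. Delaunay decompositions of surfaces with affine charts were studied by Veech~\cite{Veech}.

Fix $t\in V$ and a triangulation $\tau$. On each triangle $\Delta$ of $\tau$, interpolate $\varphi_t$ at the corners by an affine function. Let $x_\Delta$ be its gradient. It is the common point of the lines $\ip{\nu_\gamma}{x}=t_\gamma$ of the three sides of $\Delta$.

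Let $\psi_\tau$ be the interpolant minus $\varphi_t$. It is continuous across the edges of $\tau$, and it vanishes at the nodes. A change of development only multiplies it by a positive constant. So it makes sense to compare $\psi_\tau$ and $\psi_{\tau'}$ pointwise.

Along any chord $\gamma$, the function $\varphi_t+\psi_\tau$ has the same end values as $\varphi_t$. Therefore
\begin{equation}\label{eq:average}
t_\gamma\text{ is a weighted average of the slopes }\ip{\nu_\gamma}{x_\Delta}\text{ of the triangles $\Delta\in\tau$ along }\gamma .
\end{equation}

Let $\Delta,\Delta'\in\tau$ share an edge, and let $\xi$ be the unit normal of this edge pointing into $\Delta'$. Then $x_{\Delta'}-x_\Delta=c\,\xi$ for some real $c$. We call the edge \emph{convex}, \emph{flat} or \emph{concave} according as $c$ is positive, zero or negative. We call $\tau$ \emph{$t$-convex} if it has no concave edge. For instance, $\tau_0$ is $b$-convex.

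\begin{lemma}\label{lem:edges}
If $\tau$ is $t$-convex, then $Z_i(t)$ is already cut out by the edges of $\tau$ starting at $i$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a chord starting at $i$, and let $\Delta$ be the first triangle along it. Since no edge is concave, the slopes in~\eqref{eq:average} do not decrease along $\gamma$. Hence $t_\gamma\ge\ip{\nu_\gamma}{x_\Delta}$. The vector $\nu_\gamma$ is a non-negative combination of the directions of the two sides of $\Delta$ at $i$, and the lines of both sides pass through $x_\Delta$. So the inequalities of these two sides imply the inequality of $\gamma$.
\end{proof}

In particular, $Z_i(b)=C_i$, and so $b\in D$. It also follows that no chord returns to its starting node. Such a chord and its reverse would confine a cell $C_i$ to a line.

\begin{lemma}\label{lem:exists}
For every $t\in D$ there is a $t$-convex triangulation.
\end{lemma}

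\begin{proof}
Choose $\tau$ such that $\psi_\tau$ is minimal in the pointwise order, and suppose that it has a concave edge. Develop the two triangles at this edge as $q_0q_1q_2$ and $q_0q_3q_2$, so that the concave edge is $q_0q_2$.

If the quadrilateral $q_0q_1q_2q_3$ is strictly convex, replace this edge with the chord $q_1q_3$. The interpolant decreases inside the quadrilateral and does not change elsewhere. This contradicts minimality.

Otherwise we may assume that the angle at $q_0$ is at least $\pi$. Then $q_0=\sum_{k=1}^3\theta_kq_k$ is a convex combination with $\theta_1,\theta_3>0$. Let $f$ be the affine interpolant on $q_0q_1q_2$. Concavity of the edge means that $\varphi_t(q_3)<f(q_3)$, and so
\[
\sum_{k=1}^3\theta_k\bigl(\varphi_t(q_k)-\varphi_t(q_0)\bigr)<0 .
\]
The three inequalities $\ip{q_k-q_0}{x}\le\varphi_t(q_k)-\varphi_t(q_0)$ therefore have no common solution. They are the inequalities of three chords starting at the node $q_0$. This contradicts $t\in D$.
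\end{proof}

Let $\tau$ be $t$-convex. The corners of the triangles at a node $i$ divide the plane of directions, or a sector of angle less than $\pi$, into cones. On the cone of $\Delta$, put $h_i(\nu)=\ip{\nu}{x_\Delta}$. The function $h_i$ is locally convex away from the origin and positively homogeneous, and hence convex. By Lemma~\ref{lem:edges}, it is the support function of $Z_i(t)$.

Consequently, the corners of $Z_i(t)$ are the points $x_\Delta$ of the triangles at $i$. The line of a chord $\gamma$ starting at $i$ meets $Z_i(t)$ in a side of positive length exactly when $\gamma$ is a convex edge of $\tau$ or a boundary edge of $S$.

\begin{proposition}\label{prop:partition}
For every $t\in D$, the sets $Z_1(t),\dots,Z_m(t)$ form a convex partition of the plane.
\end{proposition}

\begin{proof}
We use Banchoff's count of critical points~\cite{Ban}. Let $\tau$ be $t$-convex, and let $x$ lie on none of the lines $\ip{\nu_\gamma}{x}=t_\gamma$. Give each edge $\gamma$ of $\tau$ the direction for which $\ip{\nu_\gamma}{x}>t_\gamma$. By Lemma~\ref{lem:edges}, $x\in Z_i(t)$ if and only if $i$ has no outgoing edge.

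On a developed triangle, the edges point toward larger values of $\ip{q}{x}-\varphi_t(q)$. So each triangle has exactly one corner with two outgoing sides. Let $e_i$ be the number of outgoing edges at $i$, and let $f_i$ be the number of such corners at $i$. Since $S$ is a disk,
\[
\sum_{i\in[m]}(1-e_i+f_i)=1 .
\]
The set $\{\nu:\ip{\nu}{x}>h_i(\nu)\}$ is a convex cone that does not contain the origin. So the outgoing edges at $i$ are consecutive, and they do not go all the way around an interior node. Hence $e_i-f_i=1$ whenever $e_i>0$. It follows that exactly one node has $e_i=0$.

Thus almost every point lies in exactly one of the closed convex sets $Z_i(t)$, which proves the claim.
\end{proof}

\subsection{The mass map}

Let $\mu$ be a finite mixture of non-degenerate Gaussian probability measures. By Proposition~\ref{prop:partition}, the formula $M(t)=(\mu(Z_i(t)))_{i\in[m]}$ defines a map from $D$ to the open simplex
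\[
\Sigma=\Bigl\{\alpha\in\R^m:\ \alpha_i>0\text{ for all }i,\ \ \sum_i\alpha_i=1\Bigr\}.
\]
We show that it is onto by a continuity argument, modeled on Alexandrov's proof of Minkowski's theorem~\cite{Alex}. For partitions whose walls end in T-junctions, the linear systems that occur are related to the Kasteleyn matrices of~\cite{KS}.

\begin{proposition}\label{prop:mass}
The map $M:D\to\Sigma$ is a diffeomorphism.
\end{proposition}

\begin{proof}
The map is continuously differentiable. Its derivative at $t$ sends $d\in V$ to the vector with entries
\[
\sum_{\gamma\text{ starting at }i}m_\gamma\,d_\gamma,\qquad i\in[m],
\]
where $m_\gamma$ is the integral of the density of $\mu$ along the intersection of $Z_i(t)$ with the line of $\gamma$. We claim that this derivative is injective.

Let $\tau$ be $t$-convex, and let $G'$ be the plane graph formed by its convex edges and the boundary edges. We have seen that $m_\gamma>0$ exactly for the edges of $G'$.

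We first describe the bounded faces of $G'$. Each is a surface $F$ obtained by gluing triangles of $\tau$ along flat edges, and all these triangles have the same point $x_\Delta$. The angle of $F$ at a node $i$ is contained in the normal cone of $Z_i(t)$ at $x_\Delta$. Since $Z_i(t)$ has interior points, this angle is smaller than $\pi$. In particular, $F$ has no interior node.

Suppose that $F$ has $r$ triangles and $c$ corners. Adding the angles gives $r\pi<c\pi$. The Euler characteristic of $F$ is $(c-r)/2$, which is positive, so $F$ is a disk. Hence $F$ can be developed, and $\varphi_d$ is single-valued on it for every $d\in V$. Going once around its boundary, we obtain
\begin{equation}\label{eq:face}
\sum_{\gamma\subset\partial F}\operatorname{length}(\gamma)\,d_\gamma=0 ,
\end{equation}
where the lengths are measured in the development.

Now let $d$ be in the kernel of the derivative. Suppose that $d_\gamma\ne0$ for some edge of $G'$, and orient each such edge so that $d_\gamma>0$. Every node incident with an oriented edge has both an outgoing and an incoming edge. Lemma~\ref{lem:cycle} gives a directed cycle such that $d$ vanishes on all edges of $G'$ strictly inside it. An enclosed face with an edge on this cycle violates~\eqref{eq:face}.

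So $d$ vanishes on $G'$. On each face, $\varphi_d$ then takes the same value at all corners. Hence its interpolant has gradient zero on every triangle of $\tau$, and~\eqref{eq:average}, applied to $d$, gives $d=0$. This proves the claim. Since $\dim V\ge m-1$, it follows that $M$ is a local diffeomorphism.

Next we show that $M$ is proper. Let $t^k\in D$ with $M(t^k)\to\alpha\in\Sigma$. All the cells $Z_i(t^k)$ meet a fixed disk of some radius $R$ around the origin. The line of a chord separates the cells of its two ends, so $|t^k_\gamma|\le R$ for all $\gamma$ and $k$. A subsequence therefore converges to some $t\in V$. For almost every $x$, membership in $Z_i(t^k)$ eventually agrees with membership in $Z_i(t)$. Hence $\mu(Z_i(t))=\alpha_i>0$, and so $t\in D$.

The set $D$ is non-empty and convex. A proper local diffeomorphism from $D$ to $\Sigma$ is a covering map, and $\Sigma$ is simply connected. So $M$ is a diffeomorphism.
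\end{proof}

\begin{corollary}\label{cor:simple}
Theorem~\ref{thm:mink} holds if $C_1,\dots,C_m$ is a simple partition and $\mu$ is a finite mixture of Gaussians.
\end{corollary}

\begin{proof}
Let $t=M^{-1}(\alpha)$ and $Z_i=Z_i(t)$. For $\lambda>0$, we have $b+\lambda t\in D$, and $C_i+\lambda Z_i\subseteq Z_i(b+\lambda t)$ by~\eqref{eq:superadd}. By Proposition~\ref{prop:partition}, the sets $C_i+\lambda Z_i$ do not overlap.

For $i\ne j$, this means that the open convex cones spanned by $\operatorname{int}(C_j-C_i)$ and by $\operatorname{int}(Z_i-Z_j)$ are disjoint. Take a non-zero vector whose scalar product is non-negative on the first cone and non-positive on the second. It separates $C_i$ from $C_j$ and $Z_i$ from $Z_j$.
\end{proof}

\subsection{Arbitrary packings}\label{sec:general}

To reach the general case, we add auxiliary cells and let their masses tend to zero.

\begin{lemma}\label{lem:extend}
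Any finite family of pairwise disjoint compact convex polygons can be placed in distinct cells of a simple partition.
\end{lemma}

\begin{proof}
Enlarge the polygons slightly, keeping them disjoint, and enclose them in a large equilateral triangle. Triangulate the rest of this triangle without adding vertices. Divide its exterior by three radial rays from its corners. In the resulting partition, all angles at vertices are smaller than $\pi$.

At each vertex, mark a point on every incident wall at the same small distance. Make the convex hull of the marked points a new cell. Every vertex of the new partition lies in three cells, with all angles smaller than $\pi$. If the distance is small enough, each original polygon remains inside its cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mink}]
We may assume $n\ge2$. Suppose first that $\mu$ is positive on all non-empty open sets. Choose Gaussian mixtures $\mu_k$ that converge to $\mu$ in total variation. For each $i$, choose an increasing sequence of compact convex polygons $C_i^k$ whose union is $\operatorname{int}C_i$.

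By Lemma~\ref{lem:extend}, the polygons $C_1^k,\dots,C_n^k$ lie in distinct cells of a simple partition. Apply Corollary~\ref{cor:simple} to this partition and to $\mu_k$, for $k\ge2$. Give the cell containing $C_i^k$ the mass $(1-1/k)\alpha_i$, and share the remaining mass among the other cells. For distinct $i,j\in[n]$, we obtain unit vectors $\nu^k_{ij}=-\nu^k_{ji}$ and numbers $t^k_{ij}=-t^k_{ji}$ with two properties:
\begin{itemize}
\item $\nu^k_{ij}$ separates $C_i^k$ from $C_j^k$;
\item the set $\{x:\ip{\nu^k_{ij}}{x}\le t^k_{ij}\text{ for all }j\ne i\}$ has $\mu_k$-measure at least $(1-1/k)\alpha_i$.
\end{itemize}
All these sets meet a fixed disk, so the numbers $t_{ij}^k$ are bounded. Pass to a subsequence along which $\nu^k_{ij}\to\nu_{ij}$ and $t^k_{ij}\to t_{ij}$, and put
\begin{equation}\label{eq:limit}
Z_i=\{x:\ \ip{\nu_{ij}}{x}\le t_{ij}\text{ for all }j\ne i\}.
\end{equation}
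The vector $\nu_{ij}$ separates $C_i$ from $C_j$ and $Z_i$ from $Z_j$. Since $\mu$ is absolutely continuous, $\mu(Z_i)\ge\alpha_i$. The sets $Z_i$ do not overlap, so equality holds for all $i$. Their union is closed and has full measure, and hence it is the plane.

For a general $\mu$, apply this case to $(1-\varepsilon)\mu+\varepsilon\mu_0$, where $\mu_0$ is a Gaussian. Let $\varepsilon\to0$ and pass to a convergent subsequence of the data in~\eqref{eq:limit}, as before. Every point of the plane lies in a cell with one fixed index for infinitely many terms of this subsequence. So the limit sets still cover the plane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:packing}]
Let $\mu$ be the average of the uniform probability measures on the disks of radius $\delta$ around $p_1,\dots,p_n$. Apply Theorem~\ref{thm:mink} with $\alpha_i=1/n$. Any $k$ of the cells $Z_i$ together meet at least $k$ of the disks. By Hall's theorem, there is a permutation $\sigma$ such that $Z_i$ meets the disk around $p_{\sigma(i)}$ for every $i$.

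Let $\delta\to0$ along a sequence for which $\sigma$ is constant and the separating unit vectors converge. In the limit, for all $i\ne j$, we get a unit vector $\nu_{ij}$ that separates $C_i$ from $C_j$ and satisfies
\begin{equation}\label{eq:monotone}
\ip{\nu_{ij}}{p_{\sigma(i)}}\le\ip{\nu_{ij}}{p_{\sigma(j)}} .
\end{equation}
This vector separates $C_i+\lambda p_{\sigma(i)}$ from $C_j+\lambda p_{\sigma(j)}$ for every $\lambda\ge0$.
\end{proof}

\section{Applications and limits}\label{sec:apps}

\subsection{Lighting a stage from the ceiling}

Consider a full-dimensional polyhedral fan in $\R^3$ whose cells fill a convex cone $K$. Assume that all non-zero vectors of $K$ have a negative last coordinate. We think of the plane $\{x_3=0\}$ as the ceiling and of $\{x_3=-1\}$ as the floor. The fan cuts a convex partition of a polygon out of the floor, so Theorem~\ref{thm:cover} gives the following.

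\begin{corollary}
Let the fan have $n$ cells, and let $n$ positions on the ceiling be given. Let the stage be any subset of the floor that the whole cone $K$ would light up from each of these positions. Then the cells can be assigned bijectively to the positions so that they light up the stage.
\end{corollary}

The fan here is arbitrary. It may be completely non-regular in the sense of~\cite{JR}, and it may have cycles in its in-front relation.

\subsection{Directional graphs}

The \emph{normal graph} of a convex partition is its dual graph, with the normal $\nu_{ij}$ attached to each edge $ij$. Following~\cite{JR}, an \emph{embedding} of it on a set of $n$ points is a bijection $i\mapsto x_i$ from the cells to the points such that $\ip{\nu_{ij}}{x_i-x_j}\ge0$ for every wall. The graph is \emph{universally embeddable} if it has an embedding on every set of $n$ points. Jaume and Rote proved this property for directional graphs that can be drawn with their edges in the prescribed directions, and for normal graphs of recursively-regular fans.

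\begin{corollary}
The normal graph of every convex partition of the plane, or of a convex polygon, is universally embeddable.
\end{corollary}

\begin{proof}
If $C_i$ and $C_j$ share a wall, its normal is the only unit vector that separates $C_i$ from $C_j$. Apply~\eqref{eq:monotone} to the negatives of the given points.
\end{proof}

\subsection{Higher dimensions}

The obstruction in space is a cycle in visibility, as identified in~\cite{JR}. One small example shows that all our main statements are restricted to the plane.

\begin{proposition}
For every $d\ge3$, the analogues in $\R^d$ of Theorem~\ref{thm:cover}, Theorem~\ref{thm:mink} and Corollary~\ref{cor:packing} are false, already for a partition into seven cells.
\end{proposition}

\begin{proof}
It is enough to treat $d=3$ and take products with $\R^{d-3}$. Place the twisted triangle in the plane $\{x_3=1\}$, and take the closed cones from the origin over its four cells. Divide the lower halfspace into the three cones spanned by $(0,0,-1)$ and the recession cones of the unbounded cells. This gives a complete fan with seven cells.

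Let $O_0,O_1,O_2$ be the cones over the three unbounded cells, with indices taken modulo three. By symmetry, the wall between $O_k$ and $O_{k+1}$ has an outer normal $N_k=(\nu_k,\beta)$, with the same $\beta\ne0$ for all $k$.

Take seven distinct points on the $x_3$-axis. For any assignment, let $y_k$ be the point assigned to $O_k$. The three numbers $\ip{N_k}{y_k-y_{k+1}}$ are non-zero and add up to zero. So one of them is positive and one is negative.

Where the number is positive, the two translated cones overlap. Where it is negative, an open slab lies between them. This slab contains a ray whose direction is in the relative interior of their common wall. No other cell contains that direction, so the other translates cover only a bounded part of the ray.

Hence no assignment gives a packing, and none gives a covering. Finally, the derivation of Corollary~\ref{cor:packing} from Theorem~\ref{thm:mink} is valid in any dimension, so Theorem~\ref{thm:mink} fails as well.
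\end{proof}

\section{Concluding remarks and open problems}

In the plane, the covering and splitting properties of power diagrams belong to all convex partitions. The convex potential behind least-squares matching is not needed. Euler's formula supplies the right number of parameters, and the sign conditions of a plane graph show that they control the cells. For a simple partition, Proposition~\ref{prop:mass} gives a canonical family of convex partitions with exactly one member for each vector of masses. When the partition is regular, this is the usual family of power diagrams.

These results do not characterize the universal fans of $\R^3$, where the given points are arbitrary. They concern pointed fans only when the points lie on a plane parallel to a bounded cross-section.

Two further questions remain. First, our proofs establish existence but give no efficient algorithm. Can the permutations in Theorem~\ref{thm:cover} and Corollary~\ref{cor:packing} be found in polynomial time? Second, the permutation in Corollary~\ref{cor:packing} works for all multiples $\lambda p_j$ at once, whereas the one in Theorem~\ref{thm:cover} may depend on $\lambda$. For which partitions can a covering permutation always be chosen independently of the scale?

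{\small
\begin{thebibliography}{99}

\bibitem{AK} A.~Akopyan and R.~Karasev. Kadets-type theorems for partitions of a convex body. \emph{Discrete Comput. Geom.} 48 (2012), 766--776. arXiv:1106.5635.

\bibitem{Alex} A.~D.~Alexandrov. \emph{Convex Polyhedra}. Springer, 2005.

\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann and B.~Aronov. Minkowski-type theorems and least-squares clustering. \emph{Algorithmica} 20 (1998), 61--76.

\bibitem{Ban} T.~Banchoff. Critical points and curvature for embedded polyhedra. \emph{J. Differential Geom.} 1 (1967), 245--256.

\bibitem{Bose} P.~Bose, L.~Guibas, A.~Lubiw, M.~Overmars, D.~Souvaine and J.~Urrutia. The floodlight problem. \emph{Internat. J. Comput. Geom. Appl.} 7 (1997), 153--163.

\bibitem{DFG} E.~Duryev, C.~Fougeron and S.~Ghazouani. Dilation surfaces and their Veech groups. \emph{J. Mod. Dyn.} 14 (2019), 121--151.

\bibitem{ES} H.~Edelsbrunner and N.~R.~Shah. Incremental topological flipping works for regular triangulations. \emph{Algorithmica} 15 (1996), 223--241.

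\bibitem{EMSV} D.~Eppstein, E.~Mumford, B.~Speckmann and K.~Verbeek. Area-universal rectangular layouts. arXiv:0901.3924, 2009.

\bibitem{Fel} S.~Felsner. Exploiting air-pressure to map floorplans on point sets. \emph{J. Graph Algorithms Appl.} 18 (2014), 233--252.

\bibitem{GG} V.~Galperin and G.~Galperin. Illuminating a plane with spotlights (in Russian). \emph{Kvant} (1981), no.~11, 28--30.

\bibitem{GY} L.~J.~Guibas and F.~F.~Yao. On translating a set of rectangles. In \emph{Proc. 12th ACM Symposium on Theory of Computing}, 1980, 154--160.

\bibitem{JR} R.~Jaume and G.~Rote. Recursively-regular subdivisions and applications. arXiv:1310.4372, 2013.

\bibitem{Kar} R.~N.~Karasev. Partitions of a polytope and mappings of a point set to facets. \emph{Discrete Comput. Geom.} 34 (2005), 25--45.

\bibitem{KS} R.~Kenyon and S.~Sheffield. Dimers, tilings and trees. \emph{J. Combin. Theory Ser. B} 92 (2004), 295--317.

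\bibitem{Rote} G.~Rote. Two applications of point matching. In \emph{Abstracts of the 25th European Workshop on Computational Geometry}, 2009, 187--189.

\bibitem{Veech} W.~A.~Veech. Delaunay partitions. \emph{Topology} 36 (1997), 1--28.

\bibitem{WKC} S.~Wimer, I.~Koren and I.~Cederbaum. Floorplans, planar graphs, and layouts. \emph{IEEE Trans. Circuits and Systems} 35 (1988), 267--278.

\end{thebibliography}
}

\end{document}
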